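\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,array,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\sL}[1]{\g{sl}_{#1}}
\newcommand{\su}[1]{\g{su}_{#1}}
\newcommand{\so}[1]{\g{so}_{#1}}
\newcommand{\sP}[1]{\g{sp}_{#1}}
\newcommand{\ex}[3]{\g{#1}_{#2}^{#3}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\newcolumntype{L}{>{$}l<{$}}
\newcolumntype{R}{>{$}r<{$}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Der}{Der}
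\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Centralizers and totally geodesic submanifolds]{Centralizers and maximal totally geodesic submanifolds\\ in exceptional symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Kollross and Rodr\'iguez-V\'azquez, of maximal totally geodesic submanifolds in exceptional symmetric spaces. One criterion replaces the space-by-space analysis of maximality. The non-reflective submanifolds are then found by taking traces of involutions, without using a classification of the maximal subalgebras of real Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

A connected submanifold of a Riemannian manifold is \emph{totally geodesic} if its second fundamental form vanishes. In a symmetric space, such a submanifold is an open part of a complete one. We call it \emph{maximal} if it is maximal under inclusion among the complete proper ones. Totally geodesic submanifolds are known in rank one by work of Wolf~\cite{Wolf}, and in rank two by work of Chen and Nagano~\cite{CN} and Klein (see~\cite{Klein} and its references). In higher rank, Leung~\cite{Leung} determined the reflective ones, Ikawa and Tasaki~\cite{IT} described the maximal ones in compact simple Lie groups, and Berndt and Olmos~\cite{BO} found the maximal ones with a flat factor. Recently, Sasaki~\cite{Sasaki} gave a uniform construction of the embeddings of exceptional spaces into one another.

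There are seventeen irreducible exceptional symmetric spaces $M=G/K$ of non-compact type. For twelve of them the Lie algebra $\g g$ of $G$ is absolutely simple (type~III), and for five it is complex (type~IV). The purpose of this article is to give a simpler proof of the following theorem of Kollross and Rodr\'iguez-V\'azquez~\cite[Theorem~A]{KR}.

\begin{maintheorem}\label{th:A}
Let $M$ be an irreducible exceptional symmetric space of non-compact type. Up to isometry, the maximal totally geodesic submanifolds of $M$ are exactly the spaces listed for $M$ in Table~\ref{t:III} or Table~\ref{t:IV}.
\end{maintheorem}

The tables include the Dynkin indices, which fix the induced metrics, and they record which submanifolds are reflective. Their entries are those of the five final tables of~\cite{KR}. (The last entry there should read $E_8^{-24}/E_7Sp_1$.) We do not discuss the second theorem of~\cite{KR}, which concerns the index.

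The proof in~\cite{KR} relates maximal semisimple totally geodesic submanifolds to subalgebras that are maximal among those of non-compact type. Candidates are taken from the computer calculations of de Graaf and Marrani~\cite{GM} and from a list of Komrakov~\cite{Kom}. They are then tested for maximality in each space in turn, with the help of~\cite{BO} and of the classifications of transitive actions on spheres and of homogeneous foliations of spheres. We replace the correspondence and all these tests by the following criterion, whose proof takes a page.

\begin{maintheorem}\label{th:B}
Let $M$ be an exceptional symmetric space of type~III, with Cartan decomposition $\g g=\g k\oplus\g p$ and Cartan involution $\theta$. A Lie triple system $0\ne V\subsetneq\g p$ is maximal if and only if one of the following holds:
\begin{enumerate}[i)]
\item $V$ is reflective;
\item $[V,V]\oplus V$ is maximal among the proper $\theta$-invariant subalgebras of $\g g$.
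\end{enumerate}
\end{maintheorem}

We do not need \cite{GM} or~\cite{Kom} to find the subalgebras in~ii) either. The lemma behind Theorem~\ref{th:B} shows that such a subalgebra is the fixed point set of an automorphism of prime order, or else has trivial centralizer. In both cases its complexification is on a short known list, and the trace of $\theta$ identifies the ambient real form. The classifications that we quote are those of involutions (Cartan, Berger) and of subalgebras over $\C$ (Borel and de Siebenthal; Dynkin, in the form given by Liebeck and Seitz).

Several ingredients have earlier sources. Berndt, Olmos and Rodr\'iguez~\cite[Lemma~4.2]{BOR} showed that a maximal totally geodesic submanifold is reflective if its pointwise stabilizer has positive dimension. This is the first case of Proposition~\ref{p:dich}. Proposition~\ref{p:IT} is due to Ikawa and Tasaki~\cite{IT}. We include short proofs of both. Recognizing an involution by its trace is a standard device, and the real forms that we recover with it appear in~\cite{Gray,Kom,GM}.

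Section~\ref{s:pre} fixes notation and states the quoted results. Section~\ref{s:max} contains the maximality criterion. Sections~\ref{s:III} and~\ref{s:IV} treat the spaces of types~III and~IV, and Section~\ref{s:pf} collects the conclusions. The numbered tables are at the end.

\section{Preliminaries}\label{s:pre}

\subsection{Lie triple systems}\label{ss:lts}
We refer to~\cite{Hel} for the general theory. The complete totally geodesic submanifolds of $M$ through the base point correspond to the \emph{Lie triple systems} in $\g p$, that is, the subspaces $V$ with $[[V,V],V]\subset V$. A Lie triple system is \emph{reflective} if it is the fixed subspace $\g p^\sigma$ of an involution $\sigma$ of $\g g$ commuting with $\theta$.

On a complex simple Lie algebra, let $Q$ be the invariant form for which long roots have squared length~$2$. A simple subalgebra has \emph{Dynkin index} $j$ if the ambient form $Q$ restricts to $j$ times its own. The metric of $M$ is a fixed multiple of $\operatorname{Re}Q|_{\g p}$, where $Q$ is taken on $\g g_\C$ in type~III and on $\g g$ in type~IV. So the submanifold tangent to $V$ is determined up to isometry by the Lie algebra $[V,V]\oplus V$ and the Dynkin indices of the simple ideals of its complex span. It is the product of the symmetric spaces of the ideals of $[V,V]\oplus V$, each scaled by its index; an ideal $\R$ contributes a line. As in~\cite{KR}, these are the data in our tables. We write $[j]$ after an ideal of index $j\neq1$, and abbreviate $\sL n(\R)$ to $\sL n$.

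Throughout, $\g u$ is a compact exceptional simple Lie algebra. In type~III we pass to the dual $\g u=\g k\oplus\g q$, where $\g q=i\g p$, and we regard $\theta$ as an involution of $\g u$. Duality matches the Lie triple systems in $\g p$ with those in $\g q$. It matches a $\theta$-invariant subalgebra $\g h\subset\g u$ with
\[
\g h^*=(\g h\cap\g k)\oplus i(\g h\cap\g q)\subset\g g .
\]
We call $\g h$ \emph{$\theta$-maximal} if it is maximal among the proper $\theta$-invariant subalgebras of $\g u$.

A Lie triple system $V\subset\g q$ generates the subalgebra $\gen V=[V,V]\oplus V$. We have $\gen V\cap\g q=V$ and $\gen{\g q}=\g u$. If $\g h$ is $\theta$-invariant and $V=\g h\cap\g q$, then an element of $\g h\cap\g k$ is orthogonal to $[V,V]$ exactly when it commutes with $V$. Hence
\begin{equation}\label{e:split}
\g h=\gen V\oplus\g c,\qquad [\g c,V]=0,
\end{equation}
where $\g c$ is the largest ideal of $\g h$ contained in $\g k$.

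For any subalgebra $\g h\subset\g u$, we write $\g m$ for its orthogonal complement, $H\subset\Int(\g u)$ for its connected subgroup, and $Z(\g h)$ for the group of automorphisms of $\g u$ that fix $\g h$ pointwise.

\subsection{Involutions}\label{ss:inv}
By Cartan's classification~\cite[Chapter~X]{Hel}, an involution $\theta$ of $\g u$ is determined up to conjugacy by $\tr\theta=\dim\g k-\dim\g p$. This number is minus the superscript in the name of $\g g$, and its possible values are
\begin{equation}\label{e:tr}
G_2\colon -2;\qquad F_4\colon -4,\,20;\qquad E_6\colon -6,\,-2,\,14,\,26;\qquad E_7\colon -7,\,5,\,25;\qquad E_8\colon -8,\,24.
\end{equation}
The fixed point set $\g u^\sigma$ of an involution $\sigma$ is called a \emph{symmetric} subalgebra. Its complement $\g m$ is an irreducible module and generates $\g u$. In particular, $\g u^\sigma$ is a maximal subalgebra.

Berger~\cite{Ber} listed the algebras $\g g^\sigma$ for the involutions $\sigma\ne\theta$ that commute with $\theta$. For exceptional $\g g$ they form the middle column of Table~\ref{t:III}, where the ideal $\g c$ of~\eqref{e:split} is put in parentheses. With $\g c$ deleted, this column is therefore the list of the non-zero proper reflective Lie triple systems. Its Dynkin indices are taken from~\cite{Dyn}.

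\subsection{Subalgebras of exceptional Lie algebras}\label{ss:sub}
Let $z\in\Int(\g u)$ have odd prime order, and suppose that $\g u^z$ is semisimple. By Borel and de Siebenthal~\cite{BS}, $\g u^z$ is conjugate to one of the seven subalgebras $\g h$ in Table~\ref{t:rank}. These are maximal subalgebras of maximal rank. For each of them, $Z(\g h)$ is the center of $H$ and has order $3$ or~$5$.

We also need Dynkin's classification~\cite{Dyn}, in the version that allows for automorphisms. The following is the case of characteristic zero of~\cite[Theorem~1]{LS}, together with the description of the normalizers given there; see also the survey~\cite{LST}.

\begin{theorem}\label{th:LS}
Let $\cG=\Int(\g u_\C)$ and $\cG\subset\cG_1\subset\Aut(\g u_\C)$. Suppose that $X$ is maximal among the proper closed connected subgroups of $\cG$ that are invariant under $N_{\cG_1}(X)$. Then one of the following holds:
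\begin{enumerate}[i)]
\item $X$ is parabolic, or reductive of maximal rank;
\item $N_\cG(X)$ is $(2^2\times D_4).S_3\subset E_7$ or $A_1\times S_5\subset E_8$;
\item $X$ is one of the symmetric subgroups $C_4$ and $F_4$ of $E_6$;
\item $X$ is conjugate under $\Aut(\g u_\C)$ to one of the subgroups in Table~\ref{t:S}.
\end{enumerate}
The subgroups in Table~\ref{t:S} are maximal connected subgroups, except for $A_1G_2G_2$. This one lies in $G_2F_4$, and it is maximal among the proper closed connected subgroups invariant under its normalizer. For $A_2\subset E_6$, $A_2\subset E_7$, $A_1A_2\subset E_8$ and $A_1G_2G_2\subset E_8$, we have $N_\cG(X)=X.2$, and the second component acts on $X$ by outer automorphisms.
\end{theorem}

We use the same names for the compact forms $\g h\subset\g u$ of these subgroups. The Dynkin indices and the modules $\g m_\C$ in Tables~\ref{t:rank} and~\ref{t:S} are those of~\cite{Dyn}; see also~\cite[Table~10.1]{LS}.

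\section{Maximal totally geodesic submanifolds}\label{s:max}

Both the criterion and the classification start from the following observation.

\begin{lemma}\label{l:z}
Let $\theta\in\Aut(\g u)$ satisfy $\theta^2=1$, and let $Z\ne1$ be a closed subgroup of $\Aut(\g u)$ normalized by $\theta$. Then $Z$ contains an element $z$ of prime order with $\theta z\theta=z^{\pm1}$. If $\dim Z>0$, then $z$ can be chosen of order two.
\end{lemma}

\begin{proof}
If $\dim Z>0$, an eigenvector of $\theta$ in the Lie algebra of $Z$ generates a torus on which $\theta$ acts by $t\mapsto t^{\pm1}$. Take an involution in this torus. If $Z$ is finite, pick $1\ne y\in Z$. Either $\theta$ commutes with $y$, or it inverts the element $y^{-1}\theta y\theta\ne1$ of $Z$. Take a power of prime order of the element in question.
\end{proof}

In the rest of this section, $\theta$ is an involution and $\g u=\g k\oplus\g q$.

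\begin{proposition}\label{p:dich}
If $V\subset\g q$ is a maximal Lie triple system, then $V$ is reflective or $\gen V$ is $\theta$-maximal. Conversely, if $\gen V$ is $\theta$-maximal, then $V$ is maximal.
\end{proposition}

\begin{proof}
Let $V$ be maximal and put $Z=Z(\gen V)$. If $\dim Z>0$, then by Lemma~\ref{l:z} some involution $\sigma\in Z$ commutes with $\theta$. The Lie triple system $\g q^\sigma$ contains $V$, and it is proper because $\g q$ generates $\g u$. So $V=\g q^\sigma$ is reflective.

Suppose that $Z$ is finite, and let $\g h\supset\gen V$ be a proper $\theta$-invariant subalgebra. Then $\g h\cap\g q$ is a proper Lie triple system, so it equals $V$. The ideal $\g c$ in~\eqref{e:split} lies in the Lie algebra of $Z$, which is zero. Hence $\g h=\gen V$.

Conversely, let $\gen V$ be $\theta$-maximal and let $W\supset V$ be a proper Lie triple system. Then $\gen W=\gen V$, and intersecting with $\g q$ gives $W=V$.
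\end{proof}

The next statement is particular to the exceptional spaces. It fails, for instance, for $\R\mathrm H^{2}\subset\R\mathrm H^4$.

\begin{proposition}\label{p:refl}
Every non-zero proper reflective Lie triple system $V\subset\g q$ is maximal.
\end{proposition}

\begin{proof}
Write $V=\g q^\sigma$ and $\g u=\g u^\sigma\oplus\g m$, with $\g u^\sigma=\gen V\oplus\g c$ as in~\eqref{e:split}. We claim that $\g m$ is irreducible under $\gen V$. This is clear if $\g c=0$. Otherwise Berger's list shows that $\g c$ is $\so2$ or $\su2$, and that $(\gen V,\g m)$ is one of
\[
(\so{10},\C^{16}),\quad(\g e_6,\C^{27}),\quad(\sP3,\HH^7),\quad(\su6,\HH^{10}),\quad(\so{12},\HH^{16}),\quad(\g e_7,\HH^{28}).
\]
These are irreducible complex modules of complex or quaternionic type, so they are irreducible over $\R$.

A Lie triple system $W\supsetneq V$ contains a non-zero vector orthogonal to $V$, and this vector lies in $\g m$. Thus the $\gen V$-module $\gen W\cap\g m$ is non-zero, so it equals $\g m$. As $\g m$ generates $\g u$, we get $W=\g q$.
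\end{proof}

\section{Exceptional symmetric spaces of type III}\label{s:III}

We first determine the complex types of the $\theta$-maximal subalgebras. We allow $\theta=1$, since that case is needed in Section~\ref{s:IV}.

\begin{proposition}\label{p:types}
Let $\theta\in\Aut(\g u)$ satisfy $\theta^2=1$. A $\theta$-maximal subalgebra $\g h$ is symmetric, or it is conjugate under $\Aut(\g u)$ to a subalgebra in Table~\ref{t:rank} or Table~\ref{t:S}.
\end{proposition}

\begin{proof}
Suppose that $Z(\g h)\neq1$. Choose $z\in Z(\g h)$ as in Lemma~\ref{l:z}, of order two if possible. The proper subalgebra $\g u^z$ is $\theta$-invariant and contains $\g h$, so $\g h=\g u^z$. If $z$ has order two, then $\g h$ is symmetric. Otherwise $z$ has odd order, so it is inner. In this case $Z(\g h)$ is finite, so $\g h$ is semisimple. Hence $\g h$ is in Table~\ref{t:rank}.

Suppose that $Z(\g h)=1$. Then $\g h$ is semisimple, and by the polar decomposition its centralizer in $\Aut(\g u_\C)$ is trivial too. Let $X\subset\cG$ be the complexification of $H$, and let $Y\supset X$ be a proper closed connected $\theta$-invariant subgroup of $\cG$. We show that $Y=X$.

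The group $X$ lies in no proper parabolic subgroup, since it would then lie in a Levi factor and centralize a torus. So $Y$ has trivial unipotent radical, by the Borel--Tits theorem. Its center is trivial as well, so $Y$ is semisimple. Choose a maximal compact subgroup $L\supset H$ of $Y$. It has a fixed point in the symmetric space $\cG/\Int(\g u)$. The base point is the only fixed point of $H$, because $H$ fixes no non-zero tangent vector there. Hence $L\subset\Int(\g u)$, and $\operatorname{Lie}(Y)\cap\g u$ is a real form of $\operatorname{Lie}(Y)$. This real form is $\theta$-invariant and contains $\g h$, so it equals $\g h$. Thus $Y=X$.

Theorem~\ref{th:LS} now applies, with $\cG_1$ generated by $\cG$ and $\theta$. In its first three cases $X$ is parabolic or has non-trivial centralizer. So $X$ is in Table~\ref{t:S}. Finally, semisimple subalgebras of $\g u$ whose complexifications are conjugate under $\Aut(\g u_\C)$ are conjugate under $\Aut(\g u)$.
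\end{proof}

\begin{lemma}\label{l:ext}
\begin{enumerate}[i)]
\item Let $\g h$ be in Table~\ref{t:rank}, and let $\delta$ be the outer class of automorphisms of $\g h$ that sends every module to its dual. The outer classes that extend to $\g u$ form the group $\{1,\delta\}$, with two exceptions. For $A_2A_2A_2$ the group is $\{1,\delta\}\times S_3$. For $A_4A_4$ it is cyclic of order four and contains $\delta$.
\item Let $\g h$ be in Table~\ref{t:S}. Then $Z(\g h)=1$, and an automorphism of $\g h$ extends to $\g u$ if and only if it preserves the Dynkin indices of the simple ideals.
\end{enumerate}
\end{lemma}

\begin{proof}
i) An automorphism that extends must preserve the isomorphism class of $\g m_\C$. Conversely, suppose it preserves this class. After composing with an inner automorphism, we may assume that it preserves a Cartan subalgebra of $\g h$. It then permutes the roots of $\g u$, so it agrees on that Cartan subalgebra with an automorphism of $\g u$. The latter preserves $\g h$, and the two differ on $\g h$ by an inner automorphism. The groups in the statement are the stabilizers of the modules in Table~\ref{t:rank}.

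ii) If $\g h$ is maximal and $z\in Z(\g h)$ has prime order, then $\g h=\g u^z$ is symmetric or of maximal rank. No entry of Table~\ref{t:S} is of this kind. For $A_1G_2G_2$, Theorem~\ref{th:LS} shows that $Z(\g h)$ is the center of $H$. This center acts trivially on the module $\g m_\C$ in the table, so it is trivial.

An automorphism that extends clearly preserves the indices. Outer automorphisms preserving the indices exist in five cases, and four of them are covered by Theorem~\ref{th:LS}. The fifth is $A_2G_2\subset E_6$, which is the subalgebra $\Der(J)\oplus\Der(\OO)$ in Tits' model~\cite{Tits}
\begin{equation}\label{e:tits}
\g e_6=\Der(J)\oplus\Der(\OO)\oplus(J_0\otimes\OO_0).
\end{equation}
Here $J$ is the Jordan algebra of complex Hermitian $3\times3$ matrices, and the subscript $0$ means trace zero. The group $\Aut(J)\times\Aut(\OO)$ acts on~\eqref{e:tits} by automorphisms, and transposition of matrices gives the required outer class.
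\end{proof}

\begin{proposition}\label{p:forms}
Let $\g h$ be in Table~\ref{t:rank} or Table~\ref{t:S}. Consider the involutions $\theta$ of $\g u$ for which $\g h$ is $\theta$-maximal and has no non-zero ideal contained in $\g k$. The resulting pairs $(\g h^*,\g g)$ are exactly those listed for $\g h$.
\end{proposition}

\begin{proof}
\emph{The algebra $\g h^*$.} The order $n$ of $Z(\g h)$ is odd. If an involution of $\g h$ extends to $\g u$, then the $n$-th power of an extension is an involutive extension. So Lemma~\ref{l:ext} tells us which real forms of $\g h_\C$ without compact ideals occur. In Table~\ref{t:rank} they are the inner forms, the forms that are outer on every simple ideal, and two more for $A_2A_2A_2$. These two come from a transposition in $S_3$ and from its product with $\delta$. In Table~\ref{t:S} all forms occur, except $\sL2(\C)$ for $A_1[15]A_1[24]$.

The subalgebra $\g h$ is maximal, and so $\theta$-maximal, unless it is $A_1G_2G_2$. In that case, if $\theta$ is inner on $\g h$, then $\theta\in H$ preserves the larger subalgebra $G_2F_4$. If $\theta$ exchanges the two ideals $G_2$, then $X$ and $\theta$ generate $N_\cG(X)$, and $\g h$ is $\theta$-maximal by Theorem~\ref{th:LS}. This gives the columns $\g h^*$.

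To identify $\g g$, we compute $\tr\theta=t_{\g h}+t_{\g m}$, the sum of the traces on $\g h$ and on $\g m$. The number $t_{\g h}$ is given by the Cartan decomposition of $\g h^*$.

\smallskip
\emph{The trace $t_{\g m}$ when $\theta$ is inner on $\g h$.} Now $\theta\in H$. The center of $H$ has odd order, so $\theta$ is the only involution in $H$ with the given action on $\g h$. We may therefore represent it, in the simply connected group of each simple ideal, by an element acting involutively on the modules that occur. In $SU_m$ with $m$ odd, we take a diagonal matrix with entries $\pm1$. In $SU_6$ we take $i^p\diag(-I_p,I_{6-p})$. The traces $\chi_d$ on the modules of dimension $d$ are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lll}
\sL2 & \chi_{2k+1} & (-1)^k\\
\su{1,2} & (\chi_3,\chi_6,\chi_8,\chi_{10},\chi_{27},\chi_{35},\chi_{125}) & (-1,2,0,-2,3,-1,5)\\
\su{1,4};\ \su{2,3} & (\chi_5,\chi_{10}) & (-3,2);\ (1,-2)\\
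\su{1,5};\ \su{2,4};\ \su{3,3} & \chi_{15} & -5;\ -1;\ 3\\
\su{1,8};\ \su{2,7};\ \su{3,6};\ \su{4,5} & \chi_{84} & -28;\ 0;\ 8;\ -4\\
\so{1,4};\ \so{2,3} & (\chi_{84},\chi_{154}) & (4,-14);\ (-4,-2)\\
\sP{1,2};\ \sP3(\R) & \chi_{14} & -2;\ 2\\
\ex g22 & (\chi_7,\chi_{27},\chi_{64}) & (-1,3,0)\\
\ex f44;\ \ex f4{-20} & \chi_{26} & 2;\ -6\\
\ex e62;\ \ex e6{-14} & \chi_{27} & 3;\ -5
\end{array}
\]
Each value comes from exterior or symmetric powers of a diagonal matrix, or from a count of eigenvalues:
\begin{itemize}
\item For $A_2$, the modules $6,8,10,27,35,125$ have highest weights $(2,0)$, $(1,1)$, $(3,0)$, $(2,2)$, $(4,1)$, $(4,4)$. With $S^a=S^a\C^3$, the module of highest weight $(a,b)$ is
\begin{equation}\label{e:A2}
S^a\otimes\overline{S^b}-S^{a-1}\otimes\overline{S^{b-1}}.
\end{equation}
\item For $A_4$, $A_5$ and $A_8$, we have $10=\Lambda^2\C^5$, $15=\Lambda^2\C^6$ and $84=\Lambda^3\C^9$.
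\item For $B_2$, we have $84=S^6\C^4$ and $154=\mathcal H_1\otimes\mathcal H_4-\mathcal H_5-\mathcal H_3$, where $\mathcal H_k=S^k\C^5-S^{k-2}\C^5$. For $C_3$, we have $14=\Lambda^2\C^6-1$.
\item For $G_2$, we have $27=S^2(7)-1$ and $64=7\otimes14-27-7$.
\item For $F_4$ and $E_6$, the $(-1)$-eigenspace is $\C^2\otimes\C^6$ for the first real form and a spin module of dimension $16$ for the second.
\end{itemize}
Multiplying and adding gives $t_{\g m}$. For example, for $\ex g22\oplus\ex f4{-20}$ we have $\g m_\C=(7,26)$, so $t_{\g m}=(-1)(-6)=6$. As $t_{\g h}=-2+20$, we get $\tr\theta=24$ and $\g g=\ex e8{-24}$.

\smallskip
\emph{The trace $t_{\g m}$ when $\theta$ is outer on $\g h$.} The irreducible summands of $\g m_\C$ that $\theta$ moves contribute nothing. This gives $t_{\g m}=0$ in all but five cases.

On a summand that $\theta$ preserves, its action is determined up to sign by Schur's lemma. The flip of a tensor square $W\otimes W$ has trace $\dim W$. Applying this to~\eqref{e:A2}, we see that the involution of $\su3$ fixing $\so3$ acts on the module of highest weight $(k,k)$ with trace $\pm(k+1)$. In four of the five cases we thus obtain:
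\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lll}
\g u & \g h^* & \tr\theta\\ \hline
E_6 & \sL3(\C)\oplus\su{1,2} & 0\pm6\\
E_7 & \sL3[21] & -2\pm5\\
E_8 & \sL2[16]\oplus\sL3[6] & -3\pm2\pm3\\
E_8 & \sL2[8]\oplus\g g_2(\C) & -1\pm7
\end{array}
\]
By~\eqref{e:tr}, the only possible values are $-6$, $-7$, $-8$ and $-8$, respectively. The fifth case is $\sL3[2]\oplus\ex g22$ in $E_6$. Transposition has trace $2$ on $J_0$, so~\eqref{e:tits} gives $t_{\g m}=2\cdot(-1)=-2$.
\end{proof}

\begin{theorem}\label{th:III}
The maximal totally geodesic submanifolds of the exceptional spaces of type~III are, up to isometry, those in Table~\ref{t:III}.
\end{theorem}

\begin{proof}
By Propositions~\ref{p:dich} and~\ref{p:refl}, the maximal Lie triple systems are the non-zero proper reflective ones and those $V$ for which $\gen V$ is $\theta$-maximal. The former give the middle column, by \S\ref{ss:inv}.

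If $\gen V=\g u^\sigma$ is symmetric, then $\theta$ commutes with $\sigma$, because an involution is determined by its fixed point set. So $V$ is reflective. By Proposition~\ref{p:types} and~\eqref{e:split}, the remaining $V$ are the spaces $\g h\cap\g q$, for $\g h$ and $\theta$ as in Proposition~\ref{p:forms}. They are not reflective, since $Z(\g h)$ has odd order. Sorting the rows of Tables~\ref{t:rank} and~\ref{t:S} by $\g g$ gives the last column of Table~\ref{t:III}.
\end{proof}

\section{Exceptional symmetric spaces of type IV}\label{s:IV}

Here $\g g=\g u_\C$ and $\g p=i\g u$. The Lie triple systems in $\g p$ are the spaces $iV$, where $V\subset\g u$ satisfies $[[V,V],V]\subset V$.

\begin{proposition}[Ikawa--Tasaki]\label{p:IT}
The maximal Lie triple systems $V\subset\g u$ are the maximal subalgebras of $\g u$ and the $(-1)$-eigenspaces of the involutions of $\g u$.
\end{proposition}

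\begin{proof}
Let $V$ be maximal. If the subalgebra $V+[V,V]$ is proper, then it equals $V$, and $V$ is a maximal subalgebra. Otherwise $V\cap[V,V]$ is a proper ideal of $\g u$, so it is zero. Then $\g u=[V,V]\oplus V$ is the eigenspace decomposition of an involution.

For the converse, it suffices to exclude proper inclusions between the listed spaces. A $(-1)$-eigenspace generates $\g u$, so it lies in no proper subalgebra. A subalgebra inside a $(-1)$-eigenspace is abelian, so it is not maximal, as $\g u$ has rank at least two. If $V\subset V'$ are both $(-1)$-eigenspaces, then $[V,V]\oplus V=\g u=[V',V']\oplus V'$ forces $V=V'$.
\end{proof}

\begin{theorem}\label{th:IV}
The maximal totally geodesic submanifolds of the exceptional spaces of type~IV are, up to isometry, those in Table~\ref{t:IV}.
\end{theorem}

\begin{proof}
The $(-1)$-eigenspaces give the symmetric spaces of the non-compact real forms of $\g g$. A maximal subalgebra $\g h$ gives the space $H_\C/H$. By Proposition~\ref{p:types} with $\theta=1$ and by \S\S\ref{ss:inv}--\ref{ss:sub}, the maximal subalgebras are the symmetric ones and those in Tables~\ref{t:rank} and~\ref{t:S} other than $A_1G_2G_2$.

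An involution of $\g g$ that commutes with $\theta$ is the linear or antilinear extension of an automorphism $\sigma$ of $\g u$ with $\sigma^2=1$. So the reflective Lie triple systems correspond to the eigenspaces of such $\sigma$. This gives the division of the table into its two columns.
\end{proof}

\section{Proofs of the main theorems}\label{s:pf}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Theorem~\ref{th:III} covers the twelve spaces of type~III, and Theorem~\ref{th:IV} covers the five spaces of type~IV.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Under the duality of \S\ref{ss:lts}, this is the content of Propositions~\ref{p:dich} and~\ref{p:refl}.
\end{proof}

\begin{table}[p]
\caption{Maximal totally geodesic submanifolds in type~III, given by the algebras $[V,V]\oplus V$. Ideals in parentheses belong to Berger's algebra $\g g^\sigma$ but not to $[V,V]\oplus V$.}\label{t:III}
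\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lP{.37\textwidth}P{.47\textwidth}}
$\g g$ & Reflective & Not reflective\\ \hline
$\ex g22$ & $\sL2[3]\oplus\sL2$ & $\su{1,2}$; $\sL3$; $\sL2[28]$\\ \hline
$\ex f44$ & $\so{4,5}$; $\sL2\oplus\sP3(\R)$; $\sP{1,2}\,(\oplus\,\su2)$
 & $\su{1,2}\oplus\su{1,2}[2]$; $\sL3\oplus\sL3[2]$; $\sL2[156]$; $\sL2[8]\oplus\ex g22$\\ \hline
$\ex f4{-20}$ & $\so{1,8}$; $\sP{1,2}\,(\oplus\,\su2)$ & none\\ \hline
$\ex e66$ & $\sP{2,2}$; $\sP4(\R)$; $\ex f44$; $\sL2\oplus\sL6$; $\su6^*\,(\oplus\,\su2)$; $\R\oplus\so{5,5}$
 & $\sL3\oplus\sL3\oplus\sL3$; $\sL3(\C)\oplus\su{1,2}$; $\sL3[2]\oplus\ex g22$\\ \hline
$\ex e62$ & $\sP{1,3}$; $\sP4(\R)$; $\ex f44$; $\sL2\oplus\su{3,3}$; $\su{2,4}\,(\oplus\,\su2)$; $\so{4,6}\,(\oplus\,\so2)$; $\so{10}^*\,(\oplus\,\so2)$
 & $\su{1,2}\oplus\su{1,2}\oplus\su{1,2}$; $\sL3(\C)\oplus\sL3$; $\su{1,2}[9]$; $\sL3[9]$; $\ex g22[3]$; $\su{1,2}[2]\oplus\ex g22$\\ \hline
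$\ex e6{-14}$ & $\sP{2,2}$; $\ex f4{-20}$; $\sL2\oplus\su{1,5}$; $\su{2,4}\,(\oplus\,\su2)$; $\so{2,8}\,(\oplus\,\so2)$; $\so{10}^*\,(\oplus\,\so2)$ & none\\ \hline
$\ex e6{-26}$ & $\sP{1,3}$; $\ex f4{-20}$; $\su6^*\,(\oplus\,\su2)$; $\R\oplus\so{1,9}$ & none\\ \hline
$\ex e77$ & $\su{4,4}$; $\sL8$; $\su8^*$; $\sL2\oplus\so{6,6}$; $\so{12}^*\,(\oplus\,\su2)$; $\R\oplus\ex e66$; $\ex e62\,(\oplus\,\so2)$
 & $\su{1,2}\oplus\su{3,3}$; $\sL3\oplus\sL6$; $\sL2[231]$; $\sL2[399]$; $\sL3[21]$; $\sL2[15]\oplus\sL2[24]$; $\sL2[7]\oplus\ex g22[2]$; $\sL2[3]\oplus\ex f44$; $\ex g22\oplus\sP3(\R)$\\ \hline
$\ex e7{-5}$ & $\su{4,4}$; $\su{2,6}$; $\sL2\oplus\so{12}^*$; $\so{4,8}\,(\oplus\,\su2)$; $\ex e62\,(\oplus\,\so2)$; $\ex e6{-14}\,(\oplus\,\so2)$
 & $\su{1,2}\oplus\su{2,4}$; $\sL3\oplus\su6^*$; $\su{1,2}[21]$; $\ex g22\oplus\sP{1,2}$\\ \hline
$\ex e7{-25}$ & $\su{2,6}$; $\su8^*$; $\sL2\oplus\so{2,10}$; $\so{12}^*\,(\oplus\,\su2)$; $\R\oplus\ex e6{-26}$; $\ex e6{-14}\,(\oplus\,\so2)$
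 & $\su{1,2}\oplus\su{1,5}$; $\sL2[3]\oplus\ex f4{-20}$\\ \hline
$\ex e88$ & $\so{8,8}$; $\so{16}^*$; $\sL2\oplus\ex e77$; $\ex e7{-5}\,(\oplus\,\su2)$
 & $\su{1,8}$; $\su{4,5}$; $\sL9$; $\su{1,2}\oplus\ex e62$; $\sL3\oplus\ex e66$; $\su{1,4}\oplus\su{1,4}$; $\su{2,3}\oplus\su{2,3}$; $\sL5\oplus\sL5$; $\sL2[520]$; $\sL2[760]$; $\sL2[1240]$; $\so{1,4}[12]$; $\so{2,3}[12]$; $\sL2[16]\oplus\su{1,2}[6]$; $\sL2[16]\oplus\sL3[6]$; $\ex g22\oplus\ex f44$; $\sL2[8]\oplus\g g_2(\C)$\\ \hline
$\ex e8{-24}$ & $\so{4,12}$; $\so{16}^*$; $\sL2\oplus\ex e7{-25}$; $\ex e7{-5}\,(\oplus\,\su2)$
 & $\su{2,7}$; $\su{3,6}$; $\su{1,2}\oplus\ex e6{-14}$; $\sL3\oplus\ex e6{-26}$; $\su{1,4}\oplus\su{2,3}$; $\ex g22\oplus\ex f4{-20}$\\ \hline
\end{tabular}
\end{table}

\begin{table}[p]
\caption{Maximal totally geodesic submanifolds in type~IV. A Cartan type stands for the complex Lie algebra of that type.}\label{t:IV}
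\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lP{.37\textwidth}P{.47\textwidth}}
$\g g$ & Reflective & Not reflective\\ \hline
$G_2$ & $\ex g22$; $A_1[3]A_1$ & $A_2$; $A_1[28]$\\ \hline
$F_4$ & $\ex f44$; $\ex f4{-20}$; $A_1C_3$; $B_4$ & $A_2A_2[2]$; $A_1[156]$; $A_1[8]G_2$\\ \hline
$E_6$ & $\ex e66$; $\ex e62$; $\ex e6{-14}$; $\ex e6{-26}$; $A_1A_5$; $\R\oplus D_5$; $C_4$; $F_4$ & $A_2A_2A_2$; $A_2[9]$; $G_2[3]$; $A_2[2]G_2$\\ \hline
$E_7$ & $\ex e77$; $\ex e7{-5}$; $\ex e7{-25}$; $A_7$; $A_1D_6$; $\R\oplus E_6$ & $A_2A_5$; $A_1[231]$; $A_1[399]$; $A_2[21]$; $A_1[15]A_1[24]$; $A_1[7]G_2[2]$; $A_1[3]F_4$; $G_2C_3$\\ \hline
$E_8$ & $\ex e88$; $\ex e8{-24}$; $D_8$; $A_1E_7$ & $A_8$; $A_2E_6$; $A_4A_4$; $A_1[520]$; $A_1[760]$; $A_1[1240]$; $B_2[12]$; $A_1[16]A_2[6]$; $G_2F_4$\\ \hline
\end{tabular}
\end{table}

\begin{table}[p]
\caption{Semisimple fixed point sets of automorphisms of odd prime order. Here $\g m_\C=W\oplus\overline W$, and modules are denoted by their dimensions. The last four columns are computed in Proposition~\ref{p:forms}.}\label{t:rank}
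\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{LLL|LRRL}
\g u & \g h & W & \g h^* & t_{\g h} & t_{\g m} & \g g\\ \hline
G_2 & A_2 & 3 & \su{1,2} & 0 & -2 & \ex g22\\
 & & & \sL3 & -2 & 0 & \ex g22\\ \hline
F_4 & A_2A_2[2] & (3,6) & \su{1,2}\oplus\su{1,2} & 0 & -4 & \ex f44\\
 & & & \sL3\oplus\sL3 & -4 & 0 & \ex f44\\ \hline
E_6 & A_2A_2A_2 & (3,3,3) & \su{1,2}\oplus\su{1,2}\oplus\su{1,2} & 0 & -2 & \ex e62\\
 & & & \sL3\oplus\sL3\oplus\sL3 & -6 & 0 & \ex e66\\
 & & & \sL3(\C)\oplus\su{1,2} & 0 & -6 & \ex e66\\
 & & & \sL3(\C)\oplus\sL3 & -2 & 0 & \ex e62\\ \hline
E_7 & A_2A_5 & (3,15) & \su{1,2}\oplus\su{1,5} & 15 & 10 & \ex e7{-25}\\
 & & & \su{1,2}\oplus\su{2,4} & 3 & 2 & \ex e7{-5}\\
 & & & \su{1,2}\oplus\su{3,3} & -1 & -6 & \ex e77\\
 & & & \sL3\oplus\sL6 & -7 & 0 & \ex e77\\
 & & & \sL3\oplus\su6^* & 5 & 0 & \ex e7{-5}\\ \hline
E_8 & A_8 & 84 & \su{1,8} & 48 & -56 & \ex e88\\
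 & & & \su{2,7} & 24 & 0 & \ex e8{-24}\\
 & & & \su{3,6} & 8 & 16 & \ex e8{-24}\\
 & & & \su{4,5} & 0 & -8 & \ex e88\\
 & & & \sL9 & -8 & 0 & \ex e88\\ \cline{2-7}
 & A_2E_6 & (3,27) & \su{1,2}\oplus\ex e62 & -2 & -6 & \ex e88\\
 & & & \su{1,2}\oplus\ex e6{-14} & 14 & 10 & \ex e8{-24}\\
 & & & \sL3\oplus\ex e66 & -8 & 0 & \ex e88\\
 & & & \sL3\oplus\ex e6{-26} & 24 & 0 & \ex e8{-24}\\ \cline{2-7}
 & A_4A_4 & (5,10)+(10,\overline5) & \su{1,4}\oplus\su{1,4} & 16 & -24 & \ex e88\\
 & & & \su{1,4}\oplus\su{2,3} & 8 & 16 & \ex e8{-24}\\
 & & & \su{2,3}\oplus\su{2,3} & 0 & -8 & \ex e88\\
 & & & \sL5\oplus\sL5 & -8 & 0 & \ex e88\\ \hline
\end{tabular}
\end{table}

\begin{table}[p]
\caption{The subalgebras of Theorem~\ref{th:LS}~iv). The last four columns are computed in Proposition~\ref{p:forms}.}\label{t:S}
\footnotesize\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{4pt}
\begin{tabular}{LLL|LRRL}
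\g u & \g h & \g m_\C & \g h^* & t_{\g h} & t_{\g m} & \g g\\ \hline
G_2 & A_1[28] & 11 & \sL2 & -1 & -1 & \ex g22\\ \hline
F_4 & A_1[156] & 11{+}15{+}23 & \sL2 & -1 & -3 & \ex f44\\
 & A_1[8]G_2 & (5,7) & \sL2\oplus\ex g22 & -3 & -1 & \ex f44\\ \hline
E_6 & A_2[9] & 35{+}\overline{35} & \su{1,2} & 0 & -2 & \ex e62\\
 & & & \sL3 & -2 & 0 & \ex e62\\
 & G_2[3] & 64 & \ex g22 & -2 & 0 & \ex e62\\
 & A_2[2]G_2 & (8,7) & \su{1,2}\oplus\ex g22 & -2 & 0 & \ex e62\\
 & & & \sL3\oplus\ex g22 & -4 & -2 & \ex e66\\ \hline
E_7 & A_1[231] & 7{+}11{+}11{+}15{+}17{+}19{+}23{+}27 & \sL2 & -1 & -6 & \ex e77\\
 & A_1[399] & 11{+}15{+}19{+}23{+}27{+}35 & \sL2 & -1 & -6 & \ex e77\\
 & A_2[21] & 125 & \su{1,2} & 0 & 5 & \ex e7{-5}\\
 & & & \sL3 & -2 & -5 & \ex e77\\
 & A_1[15]A_1[24] & (3,5){+}(5,3){+}(3,9){+}(5,7){+}(7,5) & \sL2\oplus\sL2 & -2 & -5 & \ex e77\\
 & A_1[7]G_2[2] & (3,27){+}(5,7) & \sL2\oplus\ex g22 & -3 & -4 & \ex e77\\
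 & A_1[3]F_4 & (3,26) & \sL2\oplus\ex f44 & -5 & -2 & \ex e77\\
 & & & \sL2\oplus\ex f4{-20} & 19 & 6 & \ex e7{-25}\\
 & G_2C_3 & (7,14) & \ex g22\oplus\sP{1,2} & 3 & 2 & \ex e7{-5}\\
 & & & \ex g22\oplus\sP3(\R) & -5 & -2 & \ex e77\\ \hline
E_8 & A_1[520] & 7{+}11{+}15{+}17{+}19{+}23{+}23{+}27{+}29{+}35{+}39 & \sL2 & -1 & -7 & \ex e88\\
 & A_1[760] & 11{+}15{+}19{+}23{+}27{+}29{+}35{+}39{+}47 & \sL2 & -1 & -7 & \ex e88\\
 & A_1[1240] & 15{+}23{+}27{+}35{+}39{+}47{+}59 & \sL2 & -1 & -7 & \ex e88\\
 & B_2[12] & 84{+}154 & \so{1,4} & 2 & -10 & \ex e88\\
 & & & \so{2,3} & -2 & -6 & \ex e88\\
 & A_1[16]A_2[6] & (7,8){+}(3,27){+}(5,10){+}(5,\overline{10}) & \sL2\oplus\su{1,2} & -1 & -7 & \ex e88\\
 & & & \sL2\oplus\sL3 & -3 & -5 & \ex e88\\
 & G_2F_4 & (7,26) & \ex g22\oplus\ex f44 & -6 & -2 & \ex e88\\
 & & & \ex g22\oplus\ex f4{-20} & 18 & 6 & \ex e8{-24}\\
 & A_1[8]G_2G_2 & (3,7,7){+}(5,7,1){+}(5,1,7) & \sL2\oplus\g g_2(\C) & -1 & -7 & \ex e88\\ \hline
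\end{tabular}
\end{table}

\clearpage
\end{document}
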